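\documentclass{amsart}

\usepackage{amsfonts,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\matdev}{\partial^{\bullet}}
\newcommand{\gradg}{\nabla_{\Gamma}}
\newcommand{\lapg}{\Delta_{\Gamma}}
\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\pv}{\operatorname{p.v.}}

\title[Non-uniqueness for the degenerate Cahn-Hilliard equation]{Non-uniqueness for the Cahn-Hilliard equation with a degenerate mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Cahn-Hilliard equation with mobility $1-u^2$ and a smooth potential, such as the quartic or the deep quench potential, can have a continuum of solutions with the same initial data. These solutions are smooth and separated from the pure phases at every positive time, and they satisfy the energy and entropy identities. There are examples in every dimension, on evolving surfaces, and for the thin-film equation with linear mobility.
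\end{abstract}

\maketitle

\section{Introduction}
We study uniqueness for the Cahn-Hilliard equation
\begin{align}
\matdev u + (\gradg \cdot V)u = \gradg \cdot ( M(u) \gradg w), \qquad w=-\varepsilon \lapg u + \frac{1}{\varepsilon} F'(u), \label{ch}
\end{align}
when the mobility vanishes at the pure phases, the model case being $M(r)=1-r^2$.
Here $\Gamma(t)$ is a closed surface moving with a given velocity $V$, $\matdev$ is the material derivative, and $\gradg,\lapg$ are the surface gradient and Laplacian.
We also allow $\Gamma$ to be a fixed Euclidean domain with no-flux or periodic boundary conditions.
The potentials we have in mind are the quartic, $\frac14(1-r^2)^2$, and the deep quench potential $\frac12(1-r^2)$ of \cite{CEN}.
In one dimension, the choice $M(r)=1+r$, $F=0$, $\varepsilon=1$ gives for $h=1+u$ the thin-film equation
\begin{align}
h_t+(h^nh_{xxx})_x=0 \label{tfe}
\end{align}
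with $n=1$, which describes a thin neck of fluid in a Hele-Shaw cell.\\

Weak solutions of \eqref{ch} were constructed by Elliott and Garcke \cite{EG} in 1996, by a gradient flow method in \cite{LMS}, and on evolving surfaces by Elliott and Sales \cite{ES}.
Their uniqueness has remained open; see the recent account in \cite{CGR}.
For a positive mobility, uniqueness holds in two dimensions \cite{CGGG}.
For a degenerate mobility, Elliott and Sales prove uniqueness of strong solutions which stay uniformly away from $\pm1$. Referring to the computations in \cite{BBG}, they suggest data attaining $\pm1$ as a place to look for non-uniqueness.
The corresponding question for \eqref{tfe} is whether the zero contact angle condition selects a unique solution. It was raised in \cite{BBD} and is recorded as open in \cite{TC}.\\

We answer the first question, and the second for $n=1$, in the negative.
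Theorem \ref{main} gives initial data, of any prescribed finite smoothness, from which a continuum of strong solutions emanates.
All of them are smooth, with $|u|<1$, for every $t>0$.
Consequently uniqueness cannot be restored by a condition at the free boundary, by an energy or entropy inequality, or by any other condition that classical solutions satisfy at positive times.
The data can be found arbitrarily $H^1$-close to any one-dimensional profile which attains a pure phase.
We note that the examples are symmetric, and that we need $F$ to be smooth up to the pure phase. The logarithmic potential at positive temperature is therefore not covered.\\

The mechanism is heuristically as follows.
Near its minimum, $1+u$ consists of two parabolas joined at their vertex. They travel at the same speed, and their curvatures differ by $t^k$.
If the vertex is at height $\delta$, this jump in the chemical potential drives a flux $t^k/\int(z^2+\delta)^{-1}dz=t^k\sqrt\delta/\pi$ through the neck.
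A travelling neck is asymmetric, and we show that the mass which passes through it raises it by a proportional amount.
Together with a downward drift built into the data, this gives
\[ \delta'=C_1t^k\sqrt\delta-C_2t^{2k+1},\qquad \delta(0)=0. \]
This variant of Peano's example has a continuum of positive solutions for suitable $C_1,C_2>0$. We construct a solution of \eqref{ch} which follows each of them.

\section{Preliminaries}
\subsection{Symmetric solutions}\label{geometry}
Let $I$ be a circle or a bounded interval, and let $p(x,t)$ be smooth and positive on $\bar I\times[0,1]$. We consider
\begin{align}
u_t=(pM(u)w_x)_x,\qquad w=-\varepsilon(pu_x)_x+\frac1\varepsilon F'(u), \label{ch1}
\end{align}
with $u_x=w_x=0$ on $\partial I$ if $I$ is an interval.
Solutions of \eqref{ch1} give solutions of \eqref{ch} in each of the following settings.
\begin{enumerate}
\item $\Gamma(t)\subset\mathbb R^3$ is a smoothly evolving torus of revolution, and $V$ is rotationally symmetric with $\gradg\cdot V=0$, for example $V=0$.
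Label the parallels of $\Gamma(0)$ by $x$, so that the area element is $dx$ times the angle element, and transport the labels with the flow.
The flow preserves area, so \eqref{ch} reduces to \eqref{ch1} with $p$ the squared distance to the axis.
\item $\Gamma$ is a flat torus, an interval, or a cylinder $I\times\Omega'\subset\mathbb R^N$. Here $p=1$.
\item $\Gamma$ is a shell $\{R_1<|\mathbf x|<R_2\}\subset\mathbb R^N$ with $R_1>0$. Here $x=|\mathbf x|^N/N$ and $p=|\mathbf x|^{2N-2}$.
\end{enumerate}

\begin{definition}
A \emph{regular solution} is a function $u\in C([0,T];H^3(I))\cap H^1(0,T;L^2(I))$ which, on $\bar I\times(0,T]$, is smooth, satisfies $|u|<1$, and solves \eqref{ch1} with its boundary conditions pointwise.
\end{definition}

\subsection{Weighted norms}
Let $z$ be a coordinate on $I$ for which $0$ is an interior point. Fix a smooth cut-off function $\chi$, equal to $1$ near $0$ and supported in a small interval about $0$.

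\begin{notation}
We fix an integer $k\ge17$ and set
\[ q=2k+2,\quad \omega=t^{k+1},\quad \ell=\omega^{1/3},\quad d=|z|+\omega,\quad L=|\log t|. \]
Thus $\omega^2=t^q$ and $\omega^{1/6}\le t^3$, which we use freely. The width of the neck will be $\omega$.
Throughout, $0<t\le T$ with $T$ small. We write $f\lesssim g$ or $f=O(g)$ if $|f|\le Cg$, and $f\asymp g$ if $f\lesssim g\lesssim f$.
The constant $C$, and the smallness required of $T$, depend only on the equation, $k$, the cut-off functions and the initial data.
Integrals without limits are over $I$.
For a function of time we write
\[ \av{f}(t)=\Big(\frac1t\int_{t/2}^t|f|^2\Big)^{1/2}. \]
\end{notation}

The quantities $t,\omega,\ell,d,L$ change by bounded factors on $[t/2,t]$.
If $\av f\lesssim t^m$ with $m>-1$, summing over dyadic intervals gives $\int_0^t|f|\lesssim t^{m+1}$.
By Minkowski's inequality, $\av{\int|f|\,dz}\le\int\av{f}\,dz$.\\

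Let $X=H^2(I)$ for the circle and $X=H^2(I)\cap H^1_0(I)$ for the interval. Define
\[ \|\psi\|_t^2=\int\psi_{zz}^2+\frac1t\int\frac{\psi^2}{d^2},\qquad \mathcal B_t=\{\psi\in X:\psi(0)=0,\ \|\psi\|_t\le1\}, \]
and denote by $\|\cdot\|_*$ the time-dependent norm on $X'$ dual to $\|\cdot\|_t$.

\begin{lemma}\label{norms}
For $\psi\in X$ and $\Lambda\in X'$,
\begin{gather}
\|\psi\|_{H^2}\lesssim\|\psi\|_t,\qquad \|\psi\|_{H^1}+|\psi_z(0)|\lesssim t^{1/4}\|\psi\|_t,\label{trace}\\
\|\Lambda\|_*\lesssim\omega^{1/2}|\Lambda(\chi)|+\sup_{\psi\in\mathcal B_t}|\Lambda(\psi)|.\label{dual}
\end{gather}
In particular $|\psi|\lesssim|z|$ for $\psi\in\mathcal B_t$.
\end{lemma}
\begin{proof}
We have $\|\psi\|_{L^2}\lesssim t^{1/2}\|\psi\|_t$, and the $H^1$ and $H^2$ bounds follow by interpolation.
Since $d\lesssim\sqrt t$ for $|z|<\sqrt t$, the rescaled Sobolev inequality gives
\[ |\psi_z(0)|\lesssim t^{1/4}\|\psi_{zz}\|_{L^2}+t^{-3/4}\|\psi\|_{L^2(|z|<\sqrt t)}\lesssim t^{1/4}\|\psi\|_t. \]
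Similarly $|\psi(0)|\lesssim\omega^{-1/2}\|\psi\|_{L^2(|z|<\omega)}+\omega\|\psi_z\|_{L^\infty}\lesssim(\omega t)^{1/2}\|\psi\|_t$.
As $\|\chi\|_t\lesssim(\omega t)^{-1/2}$, we get $\|\psi-\psi(0)\chi\|_t\lesssim\|\psi\|_t$, and \eqref{dual} follows.
\end{proof}

\section{A continuum of solutions}
\subsubsection*{Assumptions}
Only the behaviour at one pure phase matters, and we choose $-1$.
\begin{assumption}\label{ass}
$M,F\in C^\infty([-1,1))$, with $M>0$ on $(-1,1)$, $M(-1)=0$ and $M'(-1)>0$.
\end{assumption}

Let $\eta=1/(32q)$. For $\lambda\in[1-\eta,1+\eta]$, let $y_\lambda:(0,\infty)\to[1-\eta,1+\eta]$ solve
\begin{align}
2tyy'=q\big(\eta^2-(y-1)^2\big),\qquad y(1)=\lambda. \label{ode}
\end{align}
We can now state the main theorem.

\begin{theorem}\label{main}
Let Assumption \ref{ass} hold and let $k\ge17$. There exist $u_0\in C^{2k+1}(\bar I)$, $T>0$, and regular solutions $u^\lambda$ of \eqref{ch1}, for $\lambda\in[1-\eta,1+\eta]$, all with $u^\lambda(0)=u_0$, no two of which agree on any interval $[0,t^*]$ with $t^*>0$. Moreover:
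\begin{enumerate}
\item $u_0$ is smooth with $|u_0|<1$, except at one interior point $x_0$, where $u_0=-1$ and $u_0''=2$.
\item With $\tau=\varepsilon p(x_0,0)^2M'(-1)t$,
\begin{align}
\min_x\,(1+u^\lambda(x,t))=\tau^q\big(y_\lambda(\tau)^2+O(\tau^{1/8})\big). \label{minimum}
\end{align}
\item $u_0$ can be chosen arbitrarily close in $H^1(I)$ to any $\bar u\in H^1(I)$ with $|\bar u|\le1$ and $\min\bar u=-1$.
\end{enumerate}
\end{theorem}

\subsubsection*{Weak formulation in a moving frame}
Choose any interior point $x_0$, translate it to $0$, and regard $M,F$ as functions of $h=1+u$.
After multiplying $p,M,F$ by constants and taking $\tau$ as the time variable, again written $t$, the equation is
\[ h_t+\big(pM(h)\,((ph_x)_x-F'(h))_x\big)_x=0,\qquad M(h)=h\mu(h),\quad p(0,0)=\mu(0)=1. \]
We extend $F$ and $\mu>0$ smoothly to negative $h$, and define the constants
\[ p_1=p_x(0,0),\quad \kappa=2\pi q,\quad c=2\kappa-p_1,\quad s=6c+4p_1,\quad \beta=1-\eta^2. \]
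The neck will travel with speed $s$. We substitute $x=z+st\chi(z)$, and put $\sigma=1+st\chi'$ and $D=\sigma^{-1}\partial_z=\partial_x$.
From now on all functions, including $p$, are functions of $(z,t)$.
It suffices to find $\Phi$ such that $h=D\Phi$ satisfies
\begin{align}
\Phi_t+pM(h)Q[h]=0,\qquad Q[h]:=D^2(pDh)-DF'(h)-\frac{s\chi}{p\mu(h)}, \label{mass}
\end{align}
with $\Phi_t=Dh=0$ on $\partial I$. On the circle we require $\Phi_z$ and $\Phi_t$, but not $\Phi$, to be periodic.
When $h>0$ the weak form of this problem is
\begin{align}
\int\rho\,\Phi_t\psi+a(\Phi,\psi)+b(h,\psi)=0\quad\text{for all }\psi\in X, \label{weak}
\end{align}
where $\Phi_t\in X$ and
\[ \rho=\frac{\sigma}{pM(h)},\quad a(\phi,\psi)=\int\sigma pD^2\phi\,D^2\psi,\quad b(h,\psi)=\int F'(h)\psi_z-\frac{s\chi\sigma}{p\mu(h)}\psi. \]
We write $a_t$ for the form obtained by differentiating the coefficients of $a$ in time. Both forms are bounded on $H^2$, and $\|\psi\|_{H^2}^2\lesssim a(\psi,\psi)+\|\psi\|_{L^2}^2$.

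\subsection{The initial data}
We choose the data together with the first terms of its Taylor expansion in time. None of this depends on $\lambda$.

\begin{lemma}\label{data}
There are functions $\Phi_0$ and $\Phi_1,\dots,\Phi_q\in X$, with $\Phi_q'(0)=-\beta$, such that $u_0=\Phi_0'-1$ lies in $C^{2k+1}(\bar I)$ and satisfies (1) and (3) of Theorem \ref{main}, and such that the following holds. For $z\neq0$ set
\[ \bar\Phi=\sum_{i<q}t^i\Phi_i,\quad H=D\bar\Phi,\quad Q=Q[H],\quad R=\bar\Phi_t+qt^{q-1}\Phi_q+pM(H)Q. \]
Then $Q=Q^\flat+\gamma(t)\chi/z$, and
\begin{gather}
|H-z^2-cz^3|\lesssim z^4+t|z|^3+t^k|z|d,\qquad |H_t|\lesssim|z|^3+t^{k-1}|z|d,\label{H}\\
|Q^\flat|+|Q^\flat_t|\lesssim|z|+t^{q-3}|z|^{-1/4},\qquad|\gamma|+|\gamma'|\lesssim t^{q-2},\label{Q}\\
|R|+t|R_t|\lesssim t^q|z|^{3/4}.\label{R}
\end{gather}
Moreover, with $\Pi(t)=p(0,t)t^k$,
\begin{align}
a(\bar\Phi,\psi)+b(H,\psi)=\pv\int\sigma Q\psi-\Pi\psi(0)\quad\text{for all }\psi\in X.\label{jump}
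\end{align}
\end{lemma}
\begin{proof}
\emph{Step 1: two parabolas.}
Near $0$ we have $\chi=\sigma=1$. On each side of $0$ we seek
\[ P=\sum_{l=2}^{2q}c_l^\pm(t)\frac{z^{l+1}}{l+1}\quad(\pm z>0),\qquad c_2^+=1,\quad c_2^-=1+\tfrac12t^k, \]
such that $P_t+pM(P_z)Q[P_z]=O(z^{2q})$.
The coefficients of $1$ and $z$ in this expression vanish. For $3\le l\le2q$, and with $c_1=0$, the coefficient of $z^{l-1}$ is
\[ l(l-1)(l-2)p(0,t)^2c_2c_l+\frac{c_{l-2}'}{l-1}+f_l(t,c_2,\dots,c_{l-1}), \]
where $f_l$ is smooth and the same on both sides. Setting these to zero determines smooth functions $c_l^\pm$.
The equation for $l=3$ says that $Q[P_z]=0$ at $z=0^\pm$. At $t=0$ it reads $6c_3^\pm+4p_1=s$, so $c_3^\pm(0)=c$.
By induction $c_l^+-c_l^-=O(t^{k+1-\lfloor l/2\rfloor})$ for $l\le2k+1$, and hence $P_z(\cdot,0)\in C^{2k+1}$.

For a constant $A_0$ chosen in Step 2, take
\[ \Phi_0=P(z,0)+A_0z^{2q+1}\log|z|\quad\text{near }0. \]
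Extend $h_0=\Phi_0'$ so that away from $0$ it is smooth, takes values in $(0,2)$, and is constant near each point of $\partial I$.
To obtain (3), first approximate $1+\bar u$ in $H^1$ by a smooth function with values in $[0,2)$, constant near each point of $\partial I$, which vanishes only at one interior point. Take this point as $x_0$. Then glue in the above germ by a cut-off on a small interval. Both functions are $O(z^2)$ with derivative $O(|z|)$, so the change in $H^1$ is arbitrarily small.\\

\emph{Step 2: the Taylor coefficients.}
For $z\neq0$, the $i$th Taylor coefficient of $pM(H)Q[H]$ at $t=0$ involves only $\Phi_0,\dots,\Phi_i$. We define $\Phi_1,\dots,\Phi_q$ recursively so that $\partial_t^iR(z,0)=0$ for $i<q$.
They are smooth away from $0$ and vanish near $\partial I$.

Let $\mathcal A^m$ be the class of functions $f$, smooth on a punctured neighbourhood of $0$, with $|\partial_z^lf|\le C_{l,\nu}|z|^{m-l-\nu}$ for all $l\ge0$ and $\nu>0$.
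Let $P_i$ be the Taylor coefficients of $P$ in $t$, and $S_i=\Phi_i-P_i$. We claim that, for some constants $A_i,B_i$,
\begin{align}
S_i\in z^{m_i}(A_i\log|z|+B_i)+\mathcal A^{m_i+1},\qquad m_i=2q+1-2i. \label{S}
\end{align}
Say that a formal series in $t$ has order $m$ if its $i$th coefficient lies in $\mathcal A^{m-2i}$ for all $i$.
Orders add under multiplication, $\partial_z$ lowers the order by one, and a smooth function of $z$, $t$ and series of order $2$ has order $0$.

Suppose \eqref{S} holds up to index $i$. Then $S=\sum_{l\le i}t^lS_l$ has order $2q+1$.
It follows that $M(P_z+S_z)-M(P_z)$ has order $2q$, that $Q[P_z+S_z]-Q[P_z]-S_{zzzz}$ has order $2q-2$, and that $Q[P_z+S_z]$ has order $0$.
Also $pM(P_z)-z^2$ has order $3$. Subtracting the equation for $P$ from the recursion gives
\[ (i+1)S_{i+1}+z^2S_i''''\in\mathcal A^{2q-2i}. \]
This proves \eqref{S}, with $(i+1)A_{i+1}=-m_i(m_i-1)(m_i-2)(m_i-3)A_i$.
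Thus $A_{q-1}$ is a fixed non-zero multiple of $A_0$.
Since $z^2(z^3\log|z|)''''=6z$, we have $A_q=0$ and $qB_q=-6A_{q-1}$.
We choose $A_0$ so that $B_q=-\beta$. Then $\Phi_1,\dots,\Phi_q\in X$ and $\Phi_q'(0)=-\beta$.\\

\emph{Step 3: the estimates.}
Only a neighbourhood of $0$ needs attention. There $H=\bar P_z+\sum_{i<q}t^iS_i'$, where $\bar P=\sum_{i<q}t^iP_i$.
By \eqref{S}, $S_i'$ is $O(z^4)$ for $i\le q-3$, $O(|z|^3)$ for $i=q-2$, and $O(|z|^{7/4})$ for $i=q-1$.
As $t^{q-1}=t^k\omega$, this gives \eqref{H}.

By Step 1, $Q[\bar P_z]$ and its time derivative are $O(|z|+t^{q-1})$.
The derivatives of $S_i$ of orders one to four are $O(|z|)$ for $i\le q-3$.
For $i=q-2,q-1$ they are $O(|z|^{-1/4})$, apart from the term $6A_{q-1}/z$ in $S_{q-1}''''$.
This gives \eqref{Q} with $\gamma=6A_{q-1}p(0,t)t^{q-1}$.

The functions $M(H)$ and $Q$, and each of their time derivatives, are $O(|z|^{7/4})$ and $O(|z|^{-1})$ respectively. Hence $\partial_t^qR=O(|z|^{3/4})$, and \eqref{R} follows from Taylor's theorem.

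For \eqref{jump}, integrate by parts on $\{|z|>\nu\}$ and let $\nu\to0$. Near $0$,
\[ (pH_z)_z=p(0,t)\big(2c_2^\pm+t^{q-1}(6A_{q-1}\log|z|+C)\big)+O(|z|^{3/4}), \]
with the same $C$ on both sides. The only boundary term which survives is $2p(0,t)(c_2^+-c_2^-)\psi(0)=-\Pi\psi(0)$.
\end{proof}

\subsection{Existence}
\subsubsection{A linear problem}
Fix $\lambda$ and let $\delta_*=t^qy_\lambda^2$. By \eqref{ode},
\begin{align}
\delta_*'=2qt^k\sqrt{\delta_*}-q\beta t^{q-1},\qquad q\le\frac{t\delta_*'}{\delta_*}\le q+1.\label{dstar}
\end{align}
Our unknown is a flux $j\in L^2(0,T;X)$. With it we associate
\begin{gather*}
\phi=\int_0^tj,\qquad \Phi=\bar\Phi+t^q\Phi_q+\phi,\qquad v=D(t^q\Phi_q+\phi),\\
h=D\Phi=H+v,\qquad \delta=h(0,t)=\phi_z(0,t)-\beta t^q.
\end{gather*}
Let $\mathcal K$ be the set of $j$ such that, for all $t\in(0,T]$,
\begin{align}
\begin{aligned}
\av{\|j\|_{H^2}}&\le t^{q-2},&\av{\|j\|_{H^1}}&\le t^{q-4/3},\\
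|\delta-\delta_*|&\le t^{q+1/8},\qquad&\av{\delta'-\delta_*'}&\le t^{q-15/16}.
\end{aligned}\label{K}
\end{align}
This set is closed, bounded and convex, and it contains $(\delta_*'+q\beta t^{q-1})z\chi$.
All estimates below are uniform in $\lambda$ and $j\in\mathcal K$.
With $W=t^{-2}+\omega^{-2}\|v_t\|_{H^1}$, the bounds \eqref{K} give
\begin{align}
\|v\|_{H^1}\lesssim\frac{\omega^2}{t},\quad |v|+|v_t|\lesssim W\omega^2,\quad\av W\lesssim t^{-2},\quad\av{\|v\|_{L^2}+\|v_t\|_{L^2}}\lesssim t^{q-4/3}.\label{v}
\end{align}

We show in Lemma \ref{coef} that $h>0$ for $t>0$. Put $\Xi=1-M(H)/M(h)$, so that
\begin{align}
\rho\,(\bar\Phi_t+qt^{q-1}\Phi_q)=\rho R-\sigma Q(1-\Xi).\label{split}
\end{align}
By \eqref{jump}, $\Phi$ solves \eqref{weak} if and only if $\hat\phi=\phi$ solves the linear problem
\begin{align}
\int\rho\,\hat\phi_t\psi+a(\hat\phi,\psi)=\Pi\psi(0)+\mathcal F(\psi)\quad\text{for all }\psi\in X,\qquad\hat\phi(0)=0,\label{linear}
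\end{align}
where
\[ \mathcal F(\psi)=-t^qa(\Phi_q,\psi)-\big(b(h,\psi)-b(H,\psi)\big)-\int\rho R\psi-\pv\int\sigma Q\,\Xi\psi. \]
We shall find a fixed point of the map $j\mapsto\hat\phi_t$.

\subsubsection{Estimates for the coefficients}
We use the coordinate
\[ \zeta=z-\frac{2\kappa+p_1}{6}z^2 \]
on a fixed interval $|z|\le z_0$, so small that $\chi=1$, $\zeta'\ge\frac12$ and $|\zeta|\le\frac12$ there.
Let $\rho_0=\big(p(0,t)(\zeta^2+\delta)\big)^{-1}$, which is even in $\zeta$.

\begin{lemma}\label{coef}
For $j\in\mathcal K$ we have $0<h<2$, $h\asymp d^2$, $\rho\asymp d^{-2}$ and $\min_zh=\delta(1+O(t))$. There is a function $\Theta(t)\geq0$ with $\av\Theta\lesssim t^{-15/16}$ such that
\begin{align}
|\rho_t|\lesssim d^{-2}(1+W\omega^2d^{-2}),\qquad|\rho_t|\le\Big(\frac{q+1}t+\Theta\Big)\rho.\label{rhot}
\end{align}
For $|z|\le z_0$,
\begin{align}
|\rho-\rho_0|\lesssim\ell d^{-2},\quad|\rho_t-\partial_t\rho_0|&\lesssim W\ell d^{-2}&&\text{if }|\zeta|\le2\ell,\label{inner}\\
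|\rho-p\,\zeta'^4\zeta^{-2}|&\lesssim1+tz^{-2}&&\text{if }|\zeta|\ge2\ell.\label{outer}
\end{align}
Finally, the function $g=\Pi/\int\rho$ satisfies
\begin{align}
g=\pi^{-1}t^k\sqrt\delta\,(1+O(t)),\qquad\av{g'}\lesssim t^{q-2}.\label{g}
\end{align}
\end{lemma}
\begin{proof}
We have $|v-\delta|\le|z|^{1/2}\|v\|_{H^1}$, and likewise for $v_t-\delta'$.
Since $\omega^2|z|^{1/2}\le\omega^{1/2}d^2$ and $\omega^{1/2}\le t\ell$, the bounds \eqref{H} and \eqref{v} give
\begin{align}
h=z^2+\delta+O\big((|z|+\ell)d^2\big),\qquad h_t=\delta'+O\big((|z|+W\omega^{1/2})d^2\big).\label{h}
\end{align}
Here $\delta\asymp\omega^2$, and $h\to h_0$ uniformly as $t\to0$. The first assertions follow, as does $\rho=\rho_0(1+O(|z|+\ell))$ on $|z|\le z_0$.
Next,
\[ \frac{\rho_t}\rho=\frac{\sigma_t}\sigma-\frac{p_t}p-\frac{\mu'(h)}{\mu(h)}h_t-\frac{h_t}h,\qquad
\frac{\partial_t\rho_0}{\rho_0}=-\frac{p_t(0,t)}{p(0,t)}-\frac{\delta'}{\zeta^2+\delta}. \]
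With \eqref{h} and $|\delta'|\lesssim W\omega^2$, this yields \eqref{inner} and the first part of \eqref{rhot}.
As $h\ge(1-Ct^{1/8})\delta_*$, the second part follows from \eqref{dstar} with
\[ \Theta=C\big(t^{-7/8}+t^{-q}|\delta'-\delta_*'|+W\omega^{1/2}\big). \]

If $|\zeta|\ge2\ell$ then $|v|\lesssim tz^2$, so $h=z^2(1+cz+O(z^2+t))$.
Since $c+p_1=2\kappa$, both $\rho$ and $p\zeta'^4\zeta^{-2}$ equal $z^{-2}(1-2\kappa z+O(z^2+t))$. This is \eqref{outer}.

Lastly, comparison with $\rho_0$ gives $\int\rho=\pi(p(0,t)\sqrt\delta)^{-1}+O(L+\ell/\omega)$, and hence the formula for $g$.
By \eqref{rhot}, $|g'|\lesssim(t^{-1}+\Theta)g$, and $g\lesssim t^{q-1}$.
\end{proof}

\begin{lemma}\label{forcing}
For $\psi\in X$, the function $\mathcal F(\psi)$ is locally absolutely continuous on $(0,T]$ and tends to $0$ as $t\to0$. Moreover $\av{\|\mathcal F_t\|_*}\lesssim t^{q-13/12}$.
\end{lemma}
\begin{proof}
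We bound the time derivatives of the four terms of $\mathcal F$ in turn.
The first has norm $O(t^{q-1})$. By \eqref{trace}, the second has norm $O(t^{1/4}(\|v\|_{L^2}+\|v_t\|_{L^2}))$.

For the third, \eqref{R} and \eqref{rhot} give
\[ |(\rho R)_t|\lesssim|z|^{3/4}d^{-2}\big(t^{q-1}+t^qW\omega^2d^{-2}\big). \]
Testing with $\psi\in\mathcal B_t$ gives $O(t^{q-1}+t^qW\omega^{3/4})$, and testing with $\omega^{1/2}\chi$ gives $O(t^qW\omega^{1/4})$.

For the fourth, \eqref{H} implies $|H|+|H_t|\lesssim|z|d$. Also
\[ M(h)^2\,\Xi_t=H_t\big(M(H)M'(h)-M'(H)M(h)\big)+M(H)M'(h)v_t. \]
Therefore
\begin{align}
|\Xi|\lesssim d^{-2}|v|,\qquad|1-\Xi|\lesssim|z|d^{-1},\qquad|\Xi_t|\lesssim|z|d^{-3}(|v|+|v_t|).\label{Xi}
\end{align}
By \eqref{Q}, the contribution of $Q^\flat$ is at most a constant times
\begin{multline*}
\int\big(|z|+t^{q-3}|z|^{-1/4}\big)\frac{|v|+|v_t|}{d^2}|\psi|\\
\lesssim\big(t^{1/2}(\|v\|_{L^2}+\|v_t\|_{L^2})+t^{q-3}W\omega^{3/4}\big)\|\psi\|_t.
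\end{multline*}
It remains to treat $\pv\int(\sigma\gamma\Xi)_t\chi\psi/z$. For $\psi\in\mathcal B_t$ this is $O(t^{q-2}W\omega)$.
For $\psi=\omega^{1/2}\chi$ we may replace $\Xi$ by $\Xi-1$ on $|z|<\omega$, because $1/z$ is odd. Then \eqref{Xi} gives $O(t^{q-2}W\omega^{1/2})$.

Now use \eqref{dual} and \eqref{v}. The second term contributes $O(t^{q-13/12})$ to $\av{\|\mathcal F_t\|_*}$, and all others contribute $O(t^{q-1})$.
The same bounds apply to $\mathcal F$ itself, with $v_t$ omitted and $W$ replaced by $t^{-2}$. Hence $\mathcal F(\psi)\to0$.
\end{proof}

\subsubsection{The boundary layer}
The next lemma is the central step. It constructs an approximation $J$ to $\hat\phi_t$ whose slope at the neck is exactly $\kappa$ times the flux $g$ through the neck.

\begin{lemma}\label{layer}
There is $J\in L^2(0,T;X)\cap H^1(0,T;L^2)$ such that
\begin{align}
J_z(0,t)=\kappa g(t),\qquad|J|\lesssim t^{q-1},\qquad\av{\|J\|_{H^i}}\lesssim t^{q-3/4-i/2}L\quad(i=1,2),\label{J}
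\end{align}
and such that $\mathcal E(\psi)=\int(\rho J)_t\psi+a(J,\psi)-\Pi'\psi(0)$ satisfies $\av{\|\mathcal E\|_*}\lesssim t^{q-1}L$.
\end{lemma}
\begin{proof}
Let $G^0(\zeta,t)$ be the even solution of $G^0_t+\zeta^2\partial_\zeta^4G^0=0$ which Lemma \ref{model} associates with $g$.
Let $\vartheta$ be smooth and even, equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$.
Let $\alpha\in C_c^\infty(-z_0,z_0)$ equal $1+\kappa z$ near $0$. Define
\[ G=g+\vartheta(\zeta/\ell)(G^0-g),\qquad J(z,t)=\alpha(z)G(\zeta(z),t). \]
Then $G=g$ for $|\zeta|\le\ell$, while $|\log|\zeta||\lesssim L$ elsewhere.
With $E=(1+|\zeta|/\sqrt t)^{-3}$, Lemma \ref{model} and the Leibniz rule give
\begin{gather}
\av{G_t}\lesssim t^{q-2}E,\qquad|G|\lesssim t^{q-1},\qquad\av{\partial_\zeta^iG}\lesssim t^{q-1-i/2}LE\quad(i\le2),\label{G}\\
\av{\partial_\zeta^4G}\lesssim t^{q-2}L\ell^{-2}\quad\text{for }|\zeta|\le2\ell.\label{G4}
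\end{gather}
The pointwise bound comes from integrating $G_t$ in time. This proves \eqref{J}. We estimate $\mathcal E$ by means of \eqref{dual}.\\

\emph{Step 1: the test function $\chi$.}
We have $\chi=1$ on the support of $J$, and $\Pi=g\int\rho$. Hence $\mathcal E(\chi)=\int(\rho(J-g))_t$.
For $|\zeta|\le\ell$ we have $J-g=\kappa zg$, and the integral of $d^{-2}$ over the rest of $I$ is $O(1/\ell)$.
Using $|\rho_t|\lesssim Wd^{-2}$, \eqref{g} and \eqref{G}, we find
\[ \omega^{1/2}\av{\mathcal E(\chi)}\lesssim\omega^{1/2}t^{q-3}(L+\ell^{-1})\lesssim\omega^{1/6}t^{q-3}\le t^q. \]

\emph{Step 2: lower order terms.}
From now on $\psi\in\mathcal B_t$. By the chain rule
\[ (pJ_{zz})_{zz}=p\alpha\zeta'^4\partial_\zeta^4G+\sum_{i\le3}e_i\partial_\zeta^iG,\qquad e_3=2p_z\alpha\zeta'^3+4p\alpha'\zeta'^3+6p\alpha\zeta'^2\zeta'', \]
with smooth coefficients $e_i(z,t)$.
Since $e_3(0,0)=2p_1+4\kappa-2(2\kappa+p_1)=0$, we have $e_3=O(|z|+t)$.
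Integrating by parts once in the term $i=3$, and using \eqref{trace},
\[ \Big|\int\sum_{i\le3}e_i\partial_\zeta^iG\,\psi\Big|\lesssim t^{1/4}\big\|(|z|+t)\partial_\zeta^2G\big\|_{L^2(|z|<z_0)}+\sum_{i\le2}\int_{|z|<z_0}|z||\partial_\zeta^iG|. \]
As $\|(|z|+t)E\|_{L^2}\lesssim t^{3/4}$ and $\int|z|E\lesssim t$, the mean $\av{\cdot}$ of the right-hand side is $O(t^{q-1}L)$.
We are left with
\begin{align}
\int\big((\rho G)_t+p\zeta'^4\partial_\zeta^4G\big)\alpha\psi\,dz.\label{left}
\end{align}

\emph{Step 3: the region $|\zeta|\ge2\ell$.}
Here $G=G^0$, so the bracket in \eqref{left} equals $(\rho-p\zeta'^4\zeta^{-2})G_t+\rho_tG$.
By \eqref{outer}, \eqref{rhot} and $|\psi|\lesssim|z|$, this part of the integral is at most a constant times
\[ \int_{|\zeta|\ge2\ell}\Big(|z|+\frac t{|z|}\Big)|G_t|+t^{q-1}L(1+W\omega^2\ell^{-2}). \]
By \eqref{G} and \eqref{v}, its mean is $O(t^{q-1}L)$.\\

\emph{Step 4: the region $|\zeta|\le2\ell$.}
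Put $Y=|G_t|+W|G|$, so that $\av Y\lesssim t^{q-3}$.
By \eqref{inner}, replacing $\rho$ by $\rho_0$ causes an error $O(\ell\int|z|d^{-2}Y)$, whose mean is $O(\ell Lt^{q-3})$.

The functions $(\rho_0G)_t=O(d^{-2}Y)$ and $\partial_\zeta^4G$ are even in $\zeta$.
In the variable $\zeta$ they are integrated against $\alpha\psi/\zeta'$ and $p\zeta'^3\alpha\psi$.
These two functions are bounded in $H^2$ and vanish at $0$, so their even parts are $O(|\zeta|^{3/2})$.
The remaining integral is thus at most a constant times
\[ \int_{|\zeta|\le2\ell}|\zeta|^{3/2}\big(d^{-2}Y+|\partial_\zeta^4G|\big)d\zeta. \]
By \eqref{G4}, its mean is $O(\ell^{1/2}t^{q-3})=O(t^q)$.

The bounds in Steps 2--4 were independent of $\psi\in\mathcal B_t$ before taking means, so the lemma follows from \eqref{dual}.
\end{proof}

\subsubsection{Energy estimate}
\begin{lemma}\label{energy}
For $j\in\mathcal K$, problem \eqref{linear} has a unique solution $\hat\phi\in H^1(0,T;X)$. The remainder $r=\hat\phi_t-J$ satisfies
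\begin{align}
\av{\|r\|_t}\lesssim t^{q-13/12},\qquad\int\rho r^2\lesssim t^{2q-7/6}\quad\text{for almost all }t.\label{r}
\end{align}
\end{lemma}
\begin{proof}
The function $\varphi=\hat\phi-\int_0^tJ$ has to solve
\[ \int\rho\,\varphi_t\psi+a(\varphi,\psi)=\mathcal L(\psi):=\Pi\psi(0)+\mathcal F(\psi)-\int\rho J\psi-a\Big(\int_0^tJ,\psi\Big). \]
Since $\int\rho|J|\lesssim t^k$, we have $\mathcal L(\psi)\to0$ as $t\to0$.
Also $\mathcal L_t=\mathcal F_t-\mathcal E-a_t(\int_0^tJ,\cdot)$, so Lemmas \ref{forcing} and \ref{layer} give $\av{\|\mathcal L_t\|_*}\lesssim t^{q-13/12}$.

Take increasing finite dimensional subspaces $X_m$ with dense union in $X$, and times $t_m\downarrow0$.
We solve the Galerkin equations in $X_m$ on $[t_m,T]$, with right-hand side $\mathcal L(t)-\mathcal L(t_m)$, and set $\varphi=0$ for $t\le t_m$.
This is a linear system of ordinary differential equations with absolutely continuous coefficients. Thus $r=\varphi_t$ is absolutely continuous, and $r(t_m)=0$.
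Differentiating in time and testing with $r$ gives
\[ \frac12\frac d{dt}\int\rho r^2+a(r,r)=-\frac12\int\rho_tr^2-a_t(\varphi,r)+\mathcal L_t(r). \]
Let $Z=a(r,r)+t^{-1}\int\rho r^2\asymp\|r\|_t^2$ and $U=\int\rho r^2+\int_0^tZ$.
Using \eqref{rhot}, Young's inequality and $\|\varphi\|_{H^2}^2\lesssim t\int_0^tZ$, we obtain for small $T$
\[ U'\le\Big(\frac{q+3}t+\Theta\Big)U+C\|\mathcal L_t\|_*^2. \]
Now $\int_0^T\Theta\lesssim1$ and $2q-\frac76>q+3$. Gr\"onwall's inequality and a dyadic summation give
\[ U(t)\lesssim\int_0^t(t/t')^{q+3}\|\mathcal L_t(t')\|_*^2\,dt'\lesssim t^{2q-7/6}, \]
uniformly in $m$. A weak limit as $m\to\infty$ solves the problem and satisfies \eqref{r}.

If $\varphi$ is the difference of two solutions, testing with $\varphi_t$ gives
\[ \frac d{dt}a(\varphi,\varphi)+2\int\rho\varphi_t^2=a_t(\varphi,\varphi). \]
Since $\rho$ is bounded below, Gr\"onwall's inequality for $a(\varphi,\varphi)+\|\varphi\|_{L^2}^2$ shows that $\varphi=0$.
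\end{proof}

\subsubsection{The fixed point}
\begin{lemma}\label{fixed}
For small $T$, independent of $\lambda$, the map $j\mapsto\hat\phi_t$ has a fixed point in $\mathcal K$.
\end{lemma}
\begin{proof}
We first check that $\hat\phi_t=J+r$ lies in $\mathcal K$. By \eqref{J} and \eqref{r},
\[ \av{\|\hat\phi_t\|_{H^2}}\lesssim t^{q-7/4}L,\qquad\av{\|\hat\phi_t\|_{H^1}}\lesssim t^{q-5/4}L, \]
which gives the first two conditions in \eqref{K} for small $T$.

Let $\hat\delta=\hat\phi_z(0,t)-\beta t^q$. By \eqref{J}, \eqref{g} and $\kappa=2\pi q$,
\[ \hat\delta'=2qt^k\sqrt\delta-q\beta t^{q-1}+r_z(0,t)+O(t^q). \]
We subtract \eqref{dstar} and use $\sqrt\delta+\sqrt{\delta_*}\ge2(1-2\eta)t^{k+1}$ to find
\[ |\hat\delta'-\delta_*'|\le\frac q{1-2\eta}t^{q-7/8}+|r_z(0,t)|+Ct^q. \]
By \eqref{trace} and \eqref{r}, $\av{r_z(0,\cdot)}\lesssim t^{q-5/6}$. This gives the fourth condition. Integration in time gives
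\[ |\hat\delta-\delta_*|\le\frac{q}{(1-2\eta)(q+\frac18)}t^{q+1/8}+Ct^{q+1/6}. \]
The fraction is less than $1$ because $\eta=1/(32q)$. So the third condition holds for small $T$.\\

Next let $j_m\rightharpoonup j$ in $\mathcal K$. The functions $v_m$ are bounded in $H^1(0,T;H^1)$, so $h_m\to h$ uniformly.
Hence $\rho_m\to\rho$ and $\mathcal F_m(\psi)\to\mathcal F(\psi)$, uniformly for $t$ in compact subsets of $(0,T]$. For the principal value this uses that $QM(H)$ is bounded.
Every weak limit of $\hat\phi_m$ in $H^1(0,T;X)$ therefore solves \eqref{linear}, and equals $\hat\phi$ by uniqueness.
In the weak topology $\mathcal K$ is compact and metrisable, and we have shown that the map is continuous. The Schauder-Tychonoff theorem gives a fixed point.
\end{proof}

\subsection{Regularity and distinctness}
\begin{proof}[Proof of Theorem \ref{main}]
Take $u_0$ from Lemma \ref{data}, and for each $\lambda$ a fixed point from Lemma \ref{fixed}.
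The corresponding $\Phi$ solves \eqref{weak}. For each $t_0>0$, elliptic regularity gives $\Phi\in L^2(t_0,T;H^4)$, and \eqref{mass} holds together with its boundary conditions.
Since $v\in H^1(0,T;H^1)$, the function $h$ is H\"older continuous. For $t\ge t_0$ it takes values in a compact subset of $(0,2)$.
In the original variable $x$,
\[ \Phi_t+pM(h)\big((p\Phi_{xx})_{xx}-F''(h)\Phi_{xx}\big)=0. \]
We read this as a linear, uniformly parabolic equation with H\"older coefficients, with $\Phi$ constant and $\Phi_{xx}=0$ at each point of $\partial I$.
The $L^p$ and Schauder estimates \cite{Sol} and the usual bootstrap show that $\Phi$ is smooth for $t>0$.
Thus $u^\lambda=h-1$ is a classical solution for $t>0$, with $|u^\lambda|<1$.\\

By \eqref{v} and the definition of $H$, we have $h_t\in L^2(0,T;L^2)$ and $h(t)\to h_0$ in $H^1$ as $t\to0$.
To improve the convergence we write \eqref{mass}, using \eqref{split}, as
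\[ \sigma D^2(pDh)=F'(h)_z+\frac{s\chi\sigma}{p\mu(h)}-\big(\rho R-\sigma Q(1-\Xi)\big)-\rho J-\rho r. \]
The first two terms on the right converge in $L^2$ as $t\to0$.
So does the bracket: it is bounded by \eqref{Q}, \eqref{R} and \eqref{Xi}, and it converges for each $z\ne0$.
Finally, for almost all $t$,
\[ \|\rho J\|_{L^2}\lesssim t^{q-1}\omega^{-3/2}\to0,\qquad\|\rho r\|_{L^2}\lesssim t^{q-7/12}\omega^{-1}\to0. \]
Hence $h(t)\to h_0$ in $H^3$, and $u^\lambda$ is a regular solution with initial data $u_0$.\\

Formula \eqref{minimum} follows from Lemma \ref{coef} and \eqref{K}.
Equation \eqref{ode} is autonomous in $\log t$, with equilibria $1\pm\eta$, and the solutions between them are translates of one another.
Linearising at $1-\eta$ gives, for $\lambda<1+\eta$,
\[ y_\lambda(t)=1-\eta+(C_\lambda+o(1))t^\nu\quad\text{as }t\to0,\qquad\nu=\frac{q\eta}{1-\eta}<\frac18, \]
where $C_\lambda\ge0$ is strictly increasing in $\lambda$. Also $y_{1+\eta}\equiv1+\eta$.
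By \eqref{minimum}, the minima of any two of the solutions differ for all small $t>0$.
\end{proof}

\section{Consequences}
\subsection{Weak solutions and selection criteria}
Let $\Psi''=1/M$ with $\Psi(0)=\Psi'(0)=0$. Under Assumption \ref{ass}, $\Psi$ is continuous on $[-1,1)$.

\begin{corollary}\label{weakcor}
Let Assumption \ref{ass} hold. In each setting of \S\ref{geometry} there is a continuum of functions $u$, with the same initial data, which are weak solutions of \eqref{ch} in the sense of \cite{EG,ES} and strong solutions in the sense of \cite[\S4.2]{ES}. When $V=0$ they satisfy, for all $t\in[0,T]$,
\begin{gather*}
\Big[\int_\Gamma\frac\varepsilon2|\gradg u|^2+\frac1\varepsilon F(u)\Big]_0^t+\int_0^t\!\!\int_\Gamma M(u)|\gradg w|^2=0,\\
\Big[\int_\Gamma\Psi(u)\Big]_0^t+\int_0^t\!\!\int_\Gamma\varepsilon|\lapg u|^2+\frac1\varepsilon F''(u)|\gradg u|^2=0.
\end{gather*}
In particular, \eqref{tfe} with $n=1$ has a continuum of solutions with the same initial data which are smooth and positive for $0<t\le T$.
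\end{corollary}
\begin{proof}
A regular solution solves \eqref{ch} classically for $t>0$, and $\matdev u$, $\gradg\lapg u$ are square integrable in space and time.
The weak formulations, with arbitrary test functions, follow by integration by parts.
So do both identities on $[t_0,t]$, and we let $t_0\to0$ using continuity in $H^3$.
\end{proof}

Approximating the data by strictly mixed states does not select a solution either.

\begin{corollary}\label{illposed}
Let $p$ be independent of time. Each $u^\lambda$ is the limit in $C([0,T/2];H^3)$ of smooth solutions with $|u|<1$ on $\bar I\times[0,T/2]$.
Hence the classical solution operator has no extension to $u_0$ which is continuous from $H^3(I)$ to $L^1(I\times(0,T/2))$.
\end{corollary}
\begin{proof}
Take the solutions $u^\lambda(\cdot+t_0)$ and let $t_0\to0$.
\end{proof}

\subsubsection{Comparison with earlier results}
The uniqueness theorem of \cite[\S4.2]{ES} concerns strong solutions with $|u|\le1-\gamma$, for some $\gamma>0$, on an interval $[0,t^*]$.
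Our solutions satisfy such a bound on every $[t_0,T]$ with $t_0>0$. So that theorem is sharp: it fails if separation is lost at the initial instant alone.\\

For \eqref{tfe}, non-uniqueness of weak solutions goes back to \cite{BBD}, where one solution becomes positive and the support of another does not expand; see also \cite{KB}.
For $2<n<4$, the zero of the data $|x|$ may either persist or lift \cite{CKV}.
In the examples of \cite{BBD,CKV} the solutions are told apart by their zero sets, whereas ours have no zeros for $t>0$.
Uniqueness for $n=1$ is known near the profile $x_+^2$ \cite{GKO,John}, and for a Dirac mass as data \cite{MMT}.
It is proved in \cite{TC} for a class of solutions in which zeros cannot lift. Theorem \ref{main} is consistent with these results.\\

Some of our ingredients have precedents.
The description of a thin neck by a spatially constant flux is standard in the formal theory of Hele-Shaw pinch-off \cite{DGKZ,ABB}.
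A parabolic neck inside a wider linear layer also appears in the proof of rupture for $n<1$ in \cite{HJ}, where symmetry excludes any flux through the neck.
The choice of $\zeta$ and $\alpha$ was suggested by the classical covariance of $\partial_z^4$ under M\"obius maps, known as Bol's lemma.
The new point is the feedback $J_z(0,t)=\kappa g(t)$ in a travelling neck.

\subsection{The deep quench limit}
Let $M(r)=1-r^2$ and
\[ F_\theta(r)=\frac\theta2\big((1+r)\log(1+r)+(1-r)\log(1-r)\big)+\frac{1-r^2}2. \]
In \cite{EG,ES}, solutions for $F_\theta$ are shown to converge along subsequences, as $\theta\to0$, to a solution for $F_0$.
If the data are allowed to depend on $\theta$, the passage to a subsequence cannot be avoided.

\begin{corollary}
Let $p$ be independent of time, and let $u_0,u^\lambda$ be given by Theorem \ref{main} for $F_0$.
For every $\lambda$ and all small $\theta$ there are smooth data $u_0^\theta$, with $|u_0^\theta|<1$ and $u_0^\theta\to u_0$ in $H^3$, whose classical solutions for $F_\theta$ exist on $[0,T/2]$ and converge uniformly to $u^\lambda$ as $\theta\to0$.
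\end{corollary}
\begin{proof}
For fixed small $t_0>0$, the solution $u^\lambda(\cdot+t_0)$ takes values in a compact subset of $(-1,1)$. Near this set the equation is uniformly parabolic, and $F_\theta\to F_0$ with all derivatives.
By continuous dependence, the solution for $F_\theta$ with data $u^\lambda(t_0)$ exists on $[0,T/2]$ for small $\theta$ and converges uniformly to $u^\lambda(\cdot+t_0)$.
Now let $t_0=t_0(\theta)$ tend to $0$ sufficiently slowly.
\end{proof}

We do not know whether solutions are unique for a fixed $\theta>0$. In that case the equation contains a multiple of $\theta\lapg u$, which lifts a parabolic neck at a rate of order one and so dominates the effect used here.
Our construction also leaves open the mobilities $(1-r^2)^m$ with $m>1$, and whether branching can occur at a later time from data with $|u_0|<1$.

\appendix
\section{The model problem used in Lemma \ref{layer}}
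\begin{lemma}\label{model}
Let $g\in H^1(0,T)$ with $g(0)=0$ and $\av{g'}\lesssim t^{q-2}$.
There is a function $G^0(\zeta,t)$, even in $\zeta$ and zero at $t=0$, which solves $G^0_t+\zeta^2\partial_\zeta^4G^0=0$ for $\zeta\ne0$.
For $0<|\zeta|\le\frac12$, with $E=(1+|\zeta|/\sqrt t)^{-3}$, it satisfies
\begin{align*}
\av{G^0_t}&\lesssim t^{q-2}E,\\
\av{\partial_\zeta^iG^0}&\lesssim t^{q-1-i/2}\,|\log|\zeta||\,E&&(0\le i\le2),\\
\av{\partial_\zeta^i(G^0-g)}&\lesssim t^{q-2}|\zeta|^{2-i}\,|\log|\zeta||&&(0\le i\le4).
\end{align*}
\end{lemma}
\begin{proof}
Let $K(\xi)=2\xi K_2(2\sqrt\xi)$, where $K_2$ is the modified Bessel function. We use three standard facts \cite[Chapter 10]{NIST}.
First, $\xi K''-K'=K$, and differentiating twice gives $\xi^2K''''=K$.
Second, $K=1-\xi+\xi^2(k_1(\xi)+k_2(\xi)\log\xi)$ with $k_1,k_2$ entire.
Third, $K$ and its derivatives decay faster than any power as $\xi\to\infty$ in $|\arg\xi|\le\frac{3\pi}4$.

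For $|\arg\xi|\le\frac\pi4$ let $f(\xi)=\frac12(K(\mathrm i\xi)+K(-\mathrm i\xi))$. Then $\xi^2f''''=-f$. The linear terms cancel, so
\begin{gather*}
|f|\lesssim(1+|\xi|)^{-3},\qquad|f^{(i)}|\lesssim(1+\log^+|\xi|^{-1})(1+|\xi|)^{-3}\quad(i\le2),\\
|\xi^{i-2}(f-1)^{(i)}|\lesssim1+\log^+|\xi|^{-1}\quad(i\le4).
\end{gather*}
Extend $g'$ by zero for $t>T$. Define $G^0$ through its Laplace transform in time,
\[ \widetilde{G^0}(\zeta,\tau)=f(\xi)\,\tilde g(\tau),\qquad\xi=\sqrt\tau\,|\zeta|,\quad\operatorname{Re}\tau>0. \]
The equation for $G^0$ follows from that for $f$.
Up to sign, the three functions to be estimated are obtained from $g'$ by the multipliers
\[ f(\xi),\qquad\tau^{i/2-1}f^{(i)}(\xi),\qquad|\zeta|^{2-i}\xi^{i-2}(f-1)^{(i)}(\xi). \]
Each such multiplier $m$ is holomorphic and bounded in $\operatorname{Re}\tau\ge1/t$. By the Paley-Wiener theorem, the output on $(0,t)$ depends only on $g'$ on $(0,t)$.
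Plancherel's theorem then gives
\[ \|m(\partial_t)g'\|_{L^2(0,t)}\le e\sup_{\operatorname{Re}\tau=1/t}|m(\tau)|\;\|g'\|_{L^2(0,t)}. \]
On this line $|\tau|\ge1/t$ and $|\xi|\ge|\zeta|/\sqrt t\ge|\zeta|$. Since $\|g'\|_{L^2(0,t)}\lesssim t^{q-3/2}$, the estimates follow.
\end{proof}

\end{document}
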